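\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for second order absolute minimisers]{A short proof of the
Katzourakis--Moser theorem on second order absolute minimisers}
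\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Calculus of Variations in $L^\infty$; $\infty$-Bilaplacian; absolute
minimisers; $L^p$ approximation.}

\begin{abstract}
Let $\Om\subseteq\R^n$ be a bounded $C^{1,1}$ domain. Katzourakis and Moser proved
that, under suitable hypotheses, the functional $\|\F(\cdot,\De u)\|_{L^\infty(\Om)}$
has exactly one minimiser $u_\infty$ with given first order boundary data. This
minimiser is absolute, is the limit of $L^p$ minimisers, and satisfies
\[
\F(\cdot,\De u_\infty)\,=\,e_\infty\sgn(f_\infty)
\]
for a harmonic function $f_\infty\in L^1(\Om)$. We give a short proof of the full
theorem. We construct $f_\infty$ first, show that it is non-zero with one explicit
family of test functions, and read off $u_\infty$ from it. The argument also gives
strong convergence of the Hessians and extends to $C^1$ domains.
\end{abstract}

\maketitle

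\section{Introduction}

Let $\Om\subseteq\R^n$, $n\geq1$, be bounded, open and connected. Let
$\F:\Om\times\R\to\R$ be Lebesgue$\,\otimes\,$Borel measurable, and suppose that for
a.e.\ $x$ the function $\F(x,\cdot)$ is strictly increasing and vanishes at $0$. This
note is about the supremal functional
\[
\E_\infty(u,\mO)\,:=\,\|\F(\cdot,\De u)\|_{L^\infty(\mO)},\qquad \mO\subseteq\Om,
\]
studied by Katzourakis and Moser in \cite{KM}. For open $\mO\subseteq\Om$ we use their
spaces
\[
\begin{split}
\W^{2,\infty}(\mO)&:=\bigcap_{1<q<\infty}\big\{u\in W^{2,q}(\mO):\De u\in L^\infty(\mO)\big\},\\
\W^{2,\infty}_0(\mO)&:=\W^{2,\infty}(\mO)\cap W^{2,2}_0(\mO).
\end{split}
\]
A subscript $u_0$ in place of $0$ denotes the translate of a space by $u_0$. Functions
in $\W^{2,\infty}_0(\mO)$ are always extended by zero. Their first and second weak
derivatives are then extended by zero too, so they lie in $W^{2,q}(\R^n)$ for every
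finite $q$, and hence in $C^1(\R^n)$.

\begin{definition}[Absolute minimisers]
We call $u\in\W^{2,\infty}(\Om)$ a second order absolute minimiser if
$\E_\infty(u,\mO)\leq\E_\infty(u+\phi,\mO)$ whenever $\mO\subseteq\Om$ is open and
$\phi\in\W^{2,\infty}_0(\mO)$.
\end{definition}

There are two statements to prove. The first is a sufficient condition for
minimality, in which $\sgn(0)=0$.

\begin{theorem}[Uniqueness criterion]\label{criterion}
Let $u_*\in\W^{2,\infty}(\Om)$ and $e_*\geq0$, and let $f_*\in L^1(\Om)$ be harmonic.
Suppose that
\begin{equation}\label{sign}
\F(\cdot,\De u_*)\,=\,e_*\sgn(f_*)\quad\text{a.e.\ on }\Om.
\end{equation}
Then $\E_\infty(u_*,\mO)<\E_\infty(u_*+\phi,\mO)$ for every open $\mO\subseteq\Om$ and
every non-zero $\phi\in\W^{2,\infty}_0(\mO)$ satisfying
\begin{equation}\label{clamped}
\phi=0\ \text{ and }\ \D\phi=0\quad\text{on }\p\Om.
\end{equation}
\end{theorem}

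Condition \eqref{clamped} is automatic if every point of $\p\Om$ is a limit of points
outside $\overline\Om$, and so on every Lipschitz domain. On an arbitrary domain it
holds as soon as $\phi\in W^{2,q}_0(\mO)$ for some $q>n$. It does not appear in
\cite[Theorem 2]{KM}, but Example \ref{example} shows that the criterion can fail
without it. This point does not affect the main theorem, where $\p\Om$ is regular.

For the main theorem we assume that, for some $c\in(0,1]$,
\begin{equation}\label{hyp}
\F\in C^2(\Om\times\R),\qquad \F(\cdot,0)=0,\qquad c\leq\F_\xi\leq\frac1c,\qquad
\F\,\F_{\xi\xi}\geq-\frac1c,
\end{equation}
where $\xi$ is the second variable. Given boundary data $u_0$, we write
\[
\E_p(u):=\Big(\fint_\Om|\F(\cdot,\De u)|^p\Big)^{1/p},\qquad
e_p:=\inf_{W^{2,p}_{u_0}(\Om)}\E_p,\qquad
e_\infty:=\inf_{\W^{2,\infty}_{u_0}(\Om)}\E_\infty(\cdot,\Om),
\]
with $\fint$ denoting the mean value.

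\begin{theorem}[Existence, structure and $L^p$ approximation]\label{main}
Suppose that $\p\Om$ is $C^{1,1}$, that \eqref{hyp} holds, and that
$u_0\in\W^{2,\infty}(\Om)$ has $\De u_0\in C(\overline\Om)$. Then there are
$u_\infty\in\W^{2,\infty}_{u_0}(\Om)$, a harmonic function $f_\infty\in L^1(\Om)$ and
integers $p_\ell\to\infty$ with the following properties.
\begin{enumerate}[label={\rm(\Roman*)}]
\item We have $\E_\infty(u_\infty,\Om)=e_\infty$ and
\[
\F(\cdot,\De u_\infty)\,=\,e_\infty\sgn(f_\infty)\quad\text{a.e.\ on }\Om.
\]
If $e_\infty>0$, then $f_\infty\not\equiv0$.

\item If $e_\infty>0$, then $\Ga_\infty:=\{f_\infty=0\}$ has measure zero and
$u_\infty\in C^{3,\alpha}_{\rm loc}(\Om\setminus\Ga_\infty)$ for all
$\alpha\in(0,1)$. If $e_\infty=0$, then $u_\infty$ is harmonic.

\item For all large $p$, the infimum $e_p$ is attained by a unique $u_p$, and
$e_p\to e_\infty$. Moreover,
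\[
u_{p_\ell}\to u_\infty\quad\text{in }C^1(\overline\Om)\text{ and strongly in }
W^{2,q}(\Om)\text{ for all }q\in(1,\infty).
\]
The convergence $\De u_{p_\ell}\to\De u_\infty$ also holds a.e. It is locally uniform
on $\Om\setminus\Ga_\infty$ if $e_\infty>0$, and on $\Om$ if $e_\infty=0$.

\item Put $f_p:=0$ if $e_p=0$, and otherwise
\begin{equation}\label{fp}
f_p\,:=\,e_p^{1-p}\,\big(|\F|^{p-2}\,\F\,\F_\xi\big)(\cdot,\De u_p).
\end{equation}
Then $f_{p_\ell}\to f_\infty$ locally uniformly on $\Om$, together with all
derivatives.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3]{KM}, slightly strengthened. The weak convergence in
$\W^{2,\infty}(\Om)$ stated and proved there is weak convergence in each
$W^{2,q}(\Om)$, which (III) replaces by strong convergence. Together, the two theorems
give \cite[Corollary 4]{KM}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, $u_\infty$ is both the only global minimiser
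and the only second order absolute minimiser in $\W^{2,\infty}_{u_0}(\Om)$. It
satisfies $u_\infty=u_0$ and $\D u_\infty=\D u_0$ on $\p\Om$. On an open set of full
measure it is a $C^3$ solution of
\begin{equation}\label{aronsson}
\F(\cdot,\De u)\,\F_\xi(\cdot,\De u)\,\big|\D\big(|\F(\cdot,\De u)|^2\big)\big|^2=0.
\end{equation}
The convergence in {\rm(III)} holds as $p\to\infty$, without passing to a subsequence.
\end{corollary}

Let us place the proof among earlier work. Supremal functionals go back to Aronsson
\cite{A}, and the second order theory, including equation \eqref{aronsson}, to
Katzourakis and Pryer \cite{KP}. The proof in \cite{KM} takes two limits. It first
constructs $u_\infty$ by weak compactness, a diagonal argument and lower
semicontinuity \cite[Proposition 7]{KM}. It then constructs $f_\infty$ and matches
the two. The main difficulty is to show that $f_\infty\not\equiv0$. For this, $u_0$ is
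replaced by a function whose Laplacian is small in a boundary layer
\cite[Lemma 8]{KM}. The replacement needs a mollification tuned to the width of the
layer, and the $C^{1,1}$ regularity of the distance function, which is proved in an
appendix. The later papers \cite{KM2,KM3,CKM} treat more general functionals on $C^2$
or $C^3$ domains. To our knowledge they do not shorten this scheme.

Here we take only the limit of the functions $f_p$. Once it is known to be non-zero,
\eqref{fp} forces $\De u_p$ to converge strongly. The existence of $u_\infty$, its
minimality and the convergence of the energies then follow together. To show that the
limit is non-zero we leave $u_0$ unchanged. If it were zero, the $f_p$ would accumulate
at a non-zero measure on $\p\Om$, and a local test function rules this out (Lemma
\ref{boundary}). Thus the preliminary construction of $u_\infty$, the modification of
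the boundary data and the appendix of \cite{KM} are all unnecessary.

Several ingredients are borrowed. The functions $f_p$, the two integral bounds for
them and the sign argument for uniqueness come from \cite{KM}; related ideas appear in
\cite{MS,S}. Limit measures of such functions are used in \cite{KM3,CM}. The square of
a defining function is used to prescribe a Laplacian on the boundary in
\cite[Lemma 8]{KM} and \cite[Lemma 8]{KM2}, and earlier in work on the harmonic
Bergman projection \cite{Bell,St}. Lemma \ref{boundary} is a local, dual form of that
device. Finally, the identity \eqref{orth} below is used without proof in \cite{KM}
and is proved for Lipschitz domains in \cite[Lemma 7]{KM2}. We obtain it on any domain
from a dyadic version of the Ahlfors--Bers cut-off \cite{Bers,H}.

\section{Proofs}

Apart from the Sobolev embedding, interior Schauder regularity and the direct method,
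we use the following textbook facts, in which $1<q<\infty$.
\begin{enumerate}[label=(\Alph*)]
\item If $\p\Om$ is Lipschitz, a function lies in $W^{2,q}_0(\Om)$ exactly when its
extension by zero lies in $W^{2,q}(\R^n)$ \cite[Theorem 5.29]{AF}. In particular,
$\W^{2,\infty}_0(\Om)\subseteq W^{2,q}_0(\Om)$.

\item We have $\|\phi\|_{W^{2,q}(\Om)}\leq C(q,\Om)\|\De\phi\|_{L^q(\Om)}$ for
$\phi\in W^{2,q}_0(\Om)$, by the Calder\'on--Zygmund inequality
\cite[Corollary 9.10]{GT} and the Poincar\'e inequality.

\item A distributional solution of $\De h=0$ in $\Om$ is real analytic, so it is
either identically zero or non-zero a.e. A sequence of harmonic functions bounded in
$L^1(\Om)$ has a subsequence converging locally uniformly, with all derivatives, to a
harmonic function in $L^1(\Om)$.

\item If $\phi\in C^1(\R^n)$ has compact support and $\De\phi\in L^\infty(\R^n)$, then
$|\D\phi(x)-\D\phi(y)|\leq C_\phi\, r\log(1/r)$ whenever $|x-y|\leq r\leq1/2$. (Apply
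\cite[Theorem 3.9]{GT} to the mollifications of $\phi$ in a large ball.)
\end{enumerate}

We start with the example that explains condition \eqref{clamped}. It is not needed
in the proofs.

\begin{example}\label{example}
Let $B$ be the unit ball of $\R^5$, let $\Om=B\setminus\{0\}$ and let $\F(x,\xi)=\xi$.
The function $f_*(x)=|x|^{-3}-2^{3/5}$ is harmonic and integrable on $\Om$, and
positive on exactly half of its volume. So the radial solution
$u_*\in C^{1,1}(\overline B)$ of $\De u_*=\sgn(f_*)$ with $u_*=0$ on $\p B$ also has
$\D u_*=0$ on $\p B$. Now $W^{2,2}_0(B)=W^{2,2}_0(\Om)$, because cutting off a smooth
function in a ball of radius $\varepsilon$ about $0$ changes it by
$O(\varepsilon^{1/2})$ in $W^{2,2}$. Hence $\phi=-u_*$ lies in $\W^{2,\infty}_0(\Om)$,
and it lowers the energy from $1$ to $0$, although \eqref{sign} holds.
\end{example}

\begin{proof}[\bf Proof of Theorem \ref{criterion}]
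If $f_*\equiv0$, then \eqref{sign} remains true with $(e_*,f_*)$ replaced by $(0,1)$.
By (C), we may therefore assume that $f_*\neq0$ a.e. We claim that
\begin{equation}\label{orth}
\int_\Om f_*\,\De\phi\,=\,0.
\end{equation}
Let $d=\dist(\cdot,\R^n\setminus\Om)$ and $A_k=\{2^{-k-1}\leq d\leq2^{1-k}\}$ for
$k\geq2$. By (D) and \eqref{clamped}, we have $|\D\phi|\leq Ck2^{-k}$ and
$|\phi|\leq Ck4^{-k}$ on $A_k$. Let $\chi_k\in C^\infty_c(\Om)$ be the mollification,
at radius $2^{-k-1}$, of the indicator function of $\{d>2^{-k}\}$. Its derivatives
vanish off $A_k$, and $|\D^j\chi_k|\leq C2^{jk}$ for $j=1,2$. Integration by parts
gives $\int_\Om f_*\De(\chi_k\phi)=0$, so
\[
\Big|\int_\Om\chi_k f_*\,\De\phi\Big|
=\Big|\int_{A_k}f_*\big(2\,\D\chi_k\cdot\D\phi+\phi\,\De\chi_k\big)\Big|
\leq Ck\int_{A_k}|f_*|.
\]
Since $\sum_k\int_{A_k}|f_*|\leq3\|f_*\|_{L^1(\Om)}$ and $\sum_k1/k=\infty$, the right
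side tends to zero along a subsequence. Dominated convergence on the left gives
\eqref{orth}.

Now suppose that $\E_\infty(u_*+\phi,\mO)\leq\E_\infty(u_*,\mO)=e_*$. Then
\[
\sgn(f_*)\,\F(\cdot,\De u_*+\De\phi)\,\leq\,e_*\,=\,\sgn(f_*)\,\F(\cdot,\De u_*)
\quad\text{a.e.\ on }\mO.
\]
As $\F$ is strictly increasing in $\xi$, this gives $f_*\De\phi\leq0$ a.e.\ on $\mO$,
and hence on $\Om$. By \eqref{orth}, $\De\phi=0$ a.e. So $\phi=0$ by (B), a
contradiction.
\end{proof}

Theorem \ref{main} needs only one lemma.

\begin{lemma}[No concentration on the boundary]\label{boundary}
Let $\p\Om$ be $C^{1,1}$. Suppose that $(h_k)$ is bounded in $L^1(\Om)$, tends to zero
locally uniformly, and satisfies $\int_\Om h_k\De\phi=0$ for all
$\phi\in\W^{2,\infty}_0(\Om)$. Then $\int_\Om h_kg\to0$ for every
$g\in C(\overline\Om)$.
\end{lemma}

\begin{proof}
If $b\in L^\infty(\Om)$ tends to zero at $\p\Om$, then
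\begin{equation}\label{small}
\int_\Om h_kb\,\to\,0,
\end{equation}
because $b$ is small outside a compact set, on which $h_k\to0$ uniformly. The measures
$h_k\,dx$ are bounded in $C(\overline\Om)^*$, so it suffices to show that any
subsequential weak* limit $\mu$ is zero. By \eqref{small}, $\mu$ vanishes on $\Om$.

Each point of $\p\Om$ has a neighbourhood $U$ in which, in suitable coordinates, $\Om$
is given by $\rho(x):=x_n-\gamma(x')>0$ with $\gamma\in C^{1,1}$. For
$\psi\in C^\infty_c(U)$, the function $\phi=\max\{\rho,0\}^2\psi$ lies in
$C^{1,1}(\R^n)$ and vanishes off $\Om$. So $\phi\in\W^{2,\infty}_0(\Om)$ by (A). On
$\Om$ we have
\[
\De\phi\,=\,2|\D\rho|^2\psi\,+\,\rho\,\big(2\psi\,\De\rho+4\,\D\rho\cdot\D\psi+\rho\,\De\psi\big).
\]
The first term is continuous on $\overline\Om$, and \eqref{small} applies to the
second. Passing to the limit in $\int_\Om h_k\De\phi=0$, we obtain
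$\int|\D\rho|^2\psi\,d\mu=0$. Since $\psi$ is arbitrary and $|\D\rho|\geq1$, it follows
that $\mu=0$ on $U\cap\overline\Om$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{Step 1: the $L^p$ problems.} By \eqref{hyp}, $\F(x,\xi)$ has the sign of $\xi$,
and $c|\xi|\leq|\F(x,\xi)|\leq|\xi|/c$. From now on let $p>1+c^{-3}$. Then
\[
(|\F|^p)_{\xi\xi}\,=\,p\,|\F|^{p-2}\big((p-1)\F_\xi^2+\F\,\F_{\xi\xi}\big)\,>\,0
\quad\text{for }\xi\neq0.
\]
With (B), this shows that $\E_p^p$ is continuous, coercive and strictly convex on
$W^{2,p}_{u_0}(\Om)$. So it has a unique minimiser $u_p$. By H\"older's inequality and
(A), the numbers $e_p$ are non-decreasing and at most $e_\infty$. Let $e\leq e_\infty$
be their limit.

If $e=0$, then every $u_p$ is harmonic, and by (B) they all coincide. The theorem then
holds with $u_\infty=u_p$, $f_\infty=0$ and $e_\infty=0$. So we assume that $e>0$, and
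take $p$ large enough that $e_p>0$.

\smallskip
\emph{Step 2: the harmonic function.} Since $|(|\F|^p)_\xi|\leq C_p|\xi|^{p-1}$, we may
differentiate $\E_p^p$ under the integral sign. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\int_\Om f_p\,\De\phi\,=\,0\quad\text{for all }\phi\in W^{2,p}_0(\Om).
\end{equation}
Thus $f_p$ is harmonic. The function $(|\F|^p)_\xi$ is continuous, and is an increasing
bijection of $\R$ for each $x$. So $\De u_p$ has a continuous representative for which
\eqref{fp} holds at every point. Set $t_p:=\F(\cdot,\De u_p)/e_p$, so that
$\fint_\Om|t_p|^p=1$. By \eqref{fp},
\begin{equation}\label{compare}
\sgn(f_p)=\sgn(t_p)=\sgn(\De u_p),\qquad
c\,|t_p|^{p-1}\leq|f_p|\leq c^{-1}|t_p|^{p-1}.
\end{equation}
H\"older's inequality gives $\fint_\Om|f_p|\leq1/c$. By (C), there is a sequence
$p_\ell\to\infty$ along which $f_p$ converges, as in (IV), to a harmonic function
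$f_\infty\in L^1(\Om)$. For the rest of the proof $p$ runs through this sequence.

We take $\phi=u_p-u_0$ in \eqref{EL}, and use \eqref{compare} and
$|\De u_p|\geq c\,e_p|t_p|$. This gives
\[
\fint_\Om f_p\,\De u_0\,=\,\fint_\Om|f_p|\,|\De u_p|\,\geq\,c^2e_p\,\to\,c^2e\,>\,0.
\]
If $f_\infty\equiv0$, then Lemma \ref{boundary}, which applies by \eqref{EL} and (A),
would make the left side tend to zero. Hence $f_\infty\not\equiv0$, and $\Ga_\infty$ has
measure zero by (C).

\smallskip
\emph{Step 3: the minimiser.} Define $g:\Om\to\R$ by
\[
\F(\cdot,g)\,=\,e\sgn(f_\infty).
\]
Then $|g|\leq e/c$, and $g\in C^2(\Om\setminus\Ga_\infty)$ by the implicit function
theorem. Let $K\subseteq\Om\setminus\Ga_\infty$ be compact. For large $p$, the function
$f_p$ has the sign of $f_\infty$ on $K$, and $|f_p|$ lies there between two positive
constants independent of $p$. Taking $(p-1)$-th roots in \eqref{compare}, we find that
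$t_p\to\sgn(f_\infty)$ uniformly on $K$. Since $\F_\xi\geq c$,
\[
c\,|\De u_p-g|\,\leq\,|e_pt_p-e\sgn(f_\infty)|\,\to\,0\quad\text{uniformly on }K.
\]
In particular, $\De u_p\to g$ a.e. Fix $q\in(1,\infty)$. For $p\geq2q$ we have
$(\fint_\Om|\De u_p|^{2q})^{1/(2q)}\leq e/c$, so $\De u_p\to g$ in $L^q(\Om)$ by
Vitali's theorem. By (B), $(u_p)$ is a Cauchy sequence in $W^{2,q}_{u_0}(\Om)$.

The limit $u_\infty$ does not depend on $q$ and satisfies $\De u_\infty=g$. Therefore
$u_\infty\in\W^{2,\infty}_{u_0}(\Om)$, and
\[
e_\infty\,\leq\,\E_\infty(u_\infty,\Om)\,=\,e\,\leq\,e_\infty.
\]
This proves (I). The Sobolev embedding with $q>n$ gives convergence in
$C^1(\overline\Om)$ and completes (III). Interior Schauder regularity for
$\De u_\infty=g\in C^2(\Om\setminus\Ga_\infty)$ gives (II), and (IV) was shown in
Step 2.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Since $\p\Om$ is $C^{1,1}$, condition \eqref{clamped} is automatic. This gives the
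boundary conditions. It also lets us apply Theorem \ref{criterion} to
$(u_\infty,e_\infty,f_\infty)$, so $u_\infty$ is an absolute minimiser and the only
global minimiser. Every absolute minimiser is global, as we see by taking $\mO=\Om$.
Equation \eqref{aronsson} holds wherever $u_\infty$ is $C^3$, because
$|\F(\cdot,\De u_\infty)|$ is constant. By (II), this includes an open set of full
measure.

It remains to remove the subsequence when $e_\infty>0$. Steps 2 and 3 can be started
from any sequence $p\to\infty$, and by uniqueness they always produce the same
$u_\infty$. They also produce the same $\Ga_\infty$. Indeed, by the strong maximum
principle $f_\infty$ takes both signs near each of its zeros, so $\Ga_\infty$ is the
set of points near which $\F(\cdot,\De u_\infty)$ is not a.e.\ constant. Hence the
whole family converges in each of the senses in (III).
\end{proof}

\begin{remark}[$C^1$ domains]
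Theorem \ref{main} and Corollary \ref{cor} remain true if $\p\Om$ is only $C^1$.
Outside Lemma \ref{boundary} we used only that $\p\Om$ is Lipschitz, so it suffices to
change the test function there. Let $\nu$ be the unit normal, and put
$P_x(z)=\frac12(\nu(x)\cdot(z-x))^2$ for $x\in\p\Om$. For a $C^1$ boundary,
\[
|\D^j(P_x-P_y)(y)|=o(|x-y|^{2-j}),\qquad j=0,1,2,
\]
uniformly for $x,y\in\p\Om$. Under this condition, Whitney's extension theorem
\cite{Wh} gives $\omega\in C^2(\R^n)$ whose second order Taylor polynomial at each
$x\in\p\Om$ is $P_x$. For $\psi\in C^\infty_c(\R^n)$, the function $\omega\psi|_\Om$
lies in $\W^{2,\infty}_0(\Om)$ by (A). Its Laplacian is continuous on $\overline\Om$ and
equals $\psi$ on $\p\Om$. Thus $\int\psi\,d\mu=0$, and again $\mu=0$.
\end{remark}

\end{document}
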